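\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
}
{\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{definition}[theorem]{Definition}
}

\def\proof{\noindent{\bf Proof.}\enspace}
\def\endproof{\quad$\square$\par\bigskip}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\quot{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\begin{center}
{\LARGE\bf Good Models and Categorical Quotients}

\medskip

{\LARGE\bf for the Action of a Reductive Group}
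\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}\noindent
We show that every action of a connected reductive group on a normal variety with finitely generated Cox ring has a good model. This is a variety with a good quotient through which, up to shrinking its quotient space, all equivariant morphisms to varieties with good quotients factor. The same holds for non-separated schemes. For toric varieties, and for invariant open subsets of smooth varieties with a good quotient, it also holds for algebraic spaces. In each case we characterize the categorical quotients. For a subtorus action on a toric variety we obtain an algorithm that decides whether there is a categorical quotient among all algebraic spaces.
\end{abstract}

\section*{Introduction}

Suppose that a reductive group $G$ acts on a complex variety $X$. The least one asks of a quotient is that all invariant morphisms factor through it. Whether such a {\it categorical quotient} exists depends on the targets that are admitted: they may be schemes or algebraic spaces, and they may or may not be required to be separated. Moduli theory usually admits all algebraic spaces, and then one is asking for a categorical moduli space of the stack $[X/G]$. The general existence theorems \cite{KM}, \cite{AHH} produce geometric or good quotients, and most actions have neither.

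For a subtorus acting on a toric variety, A'Campo-Neuen and Hausen \cite{AH1} found a way to repair the action. They constructed a {\it good model}, a toric variety $\overline X$ with a good quotient that is universal for equivariant toric morphisms from $X$ to toric varieties with good quotients. Their construction uses fans, and their universal property concerns toric morphisms only. In this article we remove both restrictions (see Theorem \ref{main} and Remark \ref{univ}):

\medskip

{\it Let a connected reductive group $G$ act on a normal variety $X$ with finitely generated Cox ring. There are an equivariant morphism $X\to\overline X$ and a good quotient $\overline X\to Y$ such that every equivariant morphism from $X$ to a variety with a good quotient factors through the part of $\overline X$ over some neighbourhood of the image of $X$ in $Y$.}

\medskip

The same holds for non-separated schemes, where a neighbourhood is now a birational \'etale morphism to $Y$ together with a lifting of $X\to Y$. It holds for algebraic spaces, separated or not, if $X$ is toric or if $X$ is an invariant open subset of a smooth variety with a good quotient. The last case covers, for instance, every open substack of the stack of representations of a quiver with given dimension vector.

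The good model reduces the existence problem for categorical quotients to topological properties of $X\to Y$. Call an invariant set {\it $G$-connected} if it is nonempty and has no nontrivial invariant open and closed subset. Under the respective hypotheses we prove (see Theorem \ref{catquot}):

\medskip

{\it Every categorical quotient of $X$ is the map $p:X\to Y$ of a good model. Such a map is a categorical quotient
\begin{itemize}
\item among separated schemes or separated algebraic spaces if and only if it is surjective,
\item among all schemes if and only if it is submersive with $G$-connected fibres,
\item among all algebraic spaces if and only if it is weakly proper with $G$-connected fibres.
\end{itemize}}

Here weak properness means that germs of curves can be lifted after a finite covering. One consequence is that a categorical quotient of an open subset of a smooth variety with a good quotient always has rational singularities. For subtorus actions we compute the good models, and the criterion becomes combinatorial (see Theorems \ref{toricmodel} and \ref{toriccrit}):

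\medskip

{\it A subtorus action on a toric variety has a categorical quotient among all algebraic spaces if and only if it has one among all schemes. This is decided by two explicit conditions on the fan.}

\medskip

Let us describe the closest earlier work. Subtorus actions without categorical quotients, and weak properness as a tool for proving the universal property, appear in \cite{AH2}. The toric analogue of the quotient among non-separated schemes is constructed in \cite{AH3}. Quotients in categories of constructible sets were proposed in \cite{AH2} and \cite{BB3}. Arzhantsev, Celik and Hausen \cite{ACH} characterized the existence of categorical quotients among varieties for groups without nontrivial characters acting on factorial varieties. In their setting the quotient comes from a single ring of invariants, whereas our $Y$ need not be quasi-projective. Rydh \cite{Ry} used submersions to prove universality among algebraic spaces for geometric quotients.

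Our proof has two steps. First we show that the largest \'etale domain to which an invariant morphism extends has a good quotient. The use of factoriality in this step goes back to \cite{AH4} and \cite{ACH}; for algebraic spaces we replace it by a purity theorem from \cite{St}. Then we find an essentially smallest such domain by minimizing the stabilizers of closed orbits. For open subsets this second step is related to a finiteness theorem of Bia\l ynicki-Birula \cite{BB2}, which we do not use.

Some finiteness hypothesis is necessary, see Example \ref{zariski}. We do not know whether the results on algebraic spaces hold for all varieties with finitely generated Cox ring.

\section{Good Models}

A {\it space} is a quasi-separated algebraic space of finite type over $\CC$. Points are $\CC$-valued points; they are closed. A {\it variety} is a space that is an integral separated scheme. Throughout, $G$ is a reductive group, and $\cC$ is one of the following four categories of spaces: separated schemes, all schemes, separated spaces, all spaces.

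We often use that a morphism between irreducible reduced spaces of equal dimension with normal target is \'etale wherever it is unramified. Indeed, the complete local rings of the target are domains, so their proper quotients have smaller dimension. Moreover, a birational \'etale morphism of irreducible normal spaces is an open embedding if its source is separated, and it is a local isomorphism if both spaces are schemes.

A {\it good quotient} of a $G$-space $V$ is an invariant affine morphism $q:V\to Y$ with $\cO_Y=(q_*\cO_V)^G$. If $V$ has an invariant affine morphism to any object of $\cC$, then it has a good quotient in $\cC$, namely the relative spectrum of the invariants. A good quotient is surjective and maps closed invariant sets to closed sets. Each fibre contains exactly one closed orbit, and this orbit lies in the closure of all the others. Good quotients are stable under \'etale base change and are categorical among all spaces; see \cite[Theorems 4.16 and 6.6]{Al}.

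From now on $X$ is a normal $G$-variety.

\begin{definition}\label{model}
A {\it model} of $X$ in $\cC$ is an invariant morphism $p:X\to Y$ to an irreducible normal $Y\in\cC$ such that $p_*\cO_X$ is an $\cO_Y$-algebra of finite type with $(p_*\cO_X)^G=\cO_Y$.

A {\it neighbourhood} of $p$ is a model $p':X\to Y'$ in $\cC$ together with a birational \'etale morphism $\varepsilon:Y'\to Y$ such that $\varepsilon\circ p'=p$ and $\varepsilon^*p_*\cO_X=p'_*\cO_X$.

The model $p$ is {\it good} if every invariant morphism from $X$ to an object of $\cC$ factors through some neighbourhood of $p$.
\end{definition}

In the two separated categories a neighbourhood is simply an open subset of $Y$ containing $p(X)$. A model is dominant and factors as
$$X\longrightarrow \overline X:=\Spec_Y(p_*\cO_X)\longrightarrow Y,$$
where the first map is equivariant and the second is a good quotient. The link with the notion introduced in \cite{AH1} is the following.

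\begin{remark}\label{univ}
Let $p:X\to Y$ be a good model in $\cC$, and let $f:X\to Z$ be an equivariant morphism to a $G$-space with a good quotient in $\cC$. Then $f$ factors equivariantly through $\overline X\times_YY'$ for some neighbourhood $Y'$. If $p$ is a categorical quotient in $\cC$, one can take $Y'=Y$.
\end{remark}

\proof Let $Z\to B$ be the good quotient, and factor $X\to B$ through a neighbourhood $p':X\to Y'$. Since $Z\times_BY'$ is affine over $Y'$, the morphism $(f,p')$ factors equivariantly through $\Spec_{Y'}(p'_*\cO_X)=\overline X\times_YY'$. \endproof

For non-separated targets, two morphisms that agree on a dense set need not be equal. We use the following substitute.

\begin{lemma}\label{rigid}
Let $p:X\to Y$ be a model, and let $a,b:Y\to Z$ be morphisms of spaces with $a\circ p=b\circ p$. Then $a=b$ on an open subset containing $p(X)$.
\end{lemma}

\proof The equalizer $E\to Y$ of $a$ and $b$ is a monomorphism of finite type, and $p$ factors through it. Let $E_0\subset E$ be the reduced closure of the image of $X$. Then $E_0\to Y$ is a dominant monomorphism. Hence it is \'etale, and so it is an open embedding. \endproof

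\begin{proposition}\label{unique}
Every neighbourhood of a good model is good. Any two good models of $X$ in $\cC$ have a common neighbourhood.
\end{proposition}

\proof Let $p:X\to Y$ be a good model, and let $p_1:X\to Y_1$ be any model with a morphism $a:Y_1\to Y$ such that $a\circ p_1=p$. Given an invariant morphism $f$, factor $(p_1,f)$ through a neighbourhood $p':X\to Y'$ of $p$. This gives $b:Y'\to Y_1$ with $b\circ p'=p_1$. By Lemma \ref{rigid} we may shrink $Y'$ so that $a\circ b=\varepsilon$. Then $b$ is birational and unramified, hence \'etale. The composition
$$\varepsilon^*p_*\cO_X\longrightarrow b^*p_{1*}\cO_X\longrightarrow p'_*\cO_X$$
is bijective. The second map is injective, because it restricts functions from the irreducible reduced space $X\times_{Y_1}Y'$ to its open subset $X$. So $p'$ is also a neighbourhood of $p_1$.

It follows that $p_1$ is good, which proves the first assertion. For the second, take for $p_1$ a neighbourhood of the other good model through which $p$ factors. \endproof

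We now introduce the class of actions for which we construct good models.

\begin{definition}\label{pres}
A {\it presentation} of the $G$-variety $X$ consists of
\begin{enumerate}
\item a reductive group $\widehat G$ with a surjection $\widehat G\to G$, and a closed normal subgroup $S\subset\widehat G$ contained in the kernel,
\item a locally factorial $\widehat G$-variety $W$ having a good quotient $W\to W\quot\widehat G$ onto a variety,
\item an invariant open subset $U\subset W$ and a $\widehat G$-equivariant morphism $U\to X$ that is a good quotient for $S$.
\end{enumerate}
The presentation is {\it smooth} if $W$ is smooth.
\end{definition}

\begin{examples}\label{presex}
{\bf a)}\enspace A nonempty invariant open subset of a smooth variety with a good quotient variety has a smooth presentation with $S=1$. This applies to open subsets of representations, and of semistable loci in smooth projective varieties.

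\smallskip

{\bf b)}\enspace Let $G$ be connected and let $X$ have finitely generated Cox ring. By this we mean that there is a finitely generated group $K$ of Weil divisors, mapping onto the class group, such that
$$R:=\bigoplus_{D\in K}\Gamma(X,\cO_X(D))$$
is finitely generated. Then $X$ has a presentation. Indeed, $R$ is factorial \cite[Section 1.3.3]{ADHL}. Put $W:=\Spec R$ and $S:=\Spec\CC[K]$, and let $U$ be the relative spectrum of $\bigoplus_{D\in K}\cO_X(D)$. Every affine open subset of $X$ is the complement $X_f$ of the zero divisor of a homogeneous $f\in R$, and its preimage in $U$ is $\Spec R_f$. So $U$ is the union of the open sets $W_f$ for which $X_f$ is affine. By \cite{KKLV} there is a finite covering $G'\to G$ such that all line bundles on the smooth locus of $X$ are $G'$-linearizable. Linearizing those given by a basis of $K$, we obtain an action of $\widehat G:=G'\times S$ on $W$. It preserves $U$, and $U\to X$ is equivariant.

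\smallskip

{\bf c)}\enspace If $X$ in b) is toric, take for $K$ the group of divisors invariant under the big torus. Then $W$ is the product of an affine space and a torus. So every action of a connected reductive group on a toric variety has a smooth presentation.
\end{examples}

\begin{theorem}\label{main}
If the normal $G$-variety $X$ has a presentation, then it has a good model in each of the two categories of schemes. If it has a smooth presentation, then it has a good model in each of the four categories.
\end{theorem}

The proof is given in the next section. Without a presentation the theorem fails, already for a torus acting on a smooth rational variety.

\begin{example}\label{zariski}
In the plane $x_0=0$ of $\PP^3$ choose twelve very general points on a smooth cubic. Let $M$ be the blow-up of $\PP^3$ at these points, let $\mathcal L$ be the pull-back of $\cO(4)$ twisted by minus the sum of the exceptional divisors, and let $X$ be the total space of $\mathcal L^{-1}$. The group $(\CC^*)^2$ acts by scaling $x_0$ and the fibres. The closure of a general orbit contains the point of the zero section over $[1:0:0:0]$, so all invariant morphisms are constant. Thus a model can exist only if $\Gamma(X,\cO_X)$ is finitely generated. Setting $x_0=0$ maps this ring onto the ring whose $k$-th piece consists of the ternary forms of degree $4k$ with multiplicity at least $k$ at the twelve points. This is Zariski's example of a ring that is not finitely generated \cite[2.3.A]{La}.
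\end{example}

\section{Construction of the Good Model}

Fix a presentation of $X$, and assume that it is smooth unless $\cC$ consists of schemes. In this section we write $G$ for $\widehat G$; this changes neither the invariant morphisms on $X$ nor its models. We construct the good model by enlarging $U$.

\begin{definition}\label{hull}
A {\it hull} of $U$ in $\cC$ is an irreducible $G$-space $V\in\cC$ containing $U$ as an invariant open subset, such that
\begin{enumerate}
\item the inclusion $U\subset W$ extends to an equivariant \'etale morphism $V\to W$,
\item the complement $V\setminus U$ has codimension at least two,
\item $V$ has a good quotient in $\cC$.
\end{enumerate}
A hull $V'$ {\it dominates} a hull $V$ if the identity of $U$ extends to an equivariant morphism $V'\to V$.
\end{definition}

Such a morphism commutes with the maps to the separated space $W$, and hence is \'etale. In the separated categories a hull is an open subset of $W$.

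For algebraic spaces we need the following purity theorem \cite[Tag 0ECD]{St}:

\medskip

{\it Let $\Gamma\to W$ be a morphism of finite type from a normal scheme to a regular excellent scheme over a field, and let $V\subset\Gamma$ be the largest open subset on which it is \'etale. Then the inclusion $V\to\Gamma$ is an affine morphism.}

\begin{proposition}\label{extend}
Every invariant morphism $f:U\to Z$ with $Z\in\cC$ extends to an invariant morphism on some hull of $U$ in $\cC$.
\end{proposition}

\proof Let $\Gamma$ be the normalization of the reduced closure of the graph of $f$ in $W\times Z$. The group $G$ acts on $\Gamma$, and the invariant morphism
$$\Gamma\longrightarrow (W\quot G)\times Z$$
is affine. The graph lifts to a dominant monomorphism $U\to\Gamma$. Since $\Gamma$ is normal, this map is \'etale, hence an open embedding. So the invariant open set $V\subset\Gamma$ on which $\Gamma\to W$ is \'etale contains $U$.

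We claim that $V\to\Gamma$ is affine. If $W$ is smooth, apply the purity theorem to \'etale charts of $\Gamma$. Otherwise $\Gamma$ is a scheme. Let $\Spec B\subset\Gamma$ be an affine open subset lying over an affine open subset $\Spec A\subset W$, and write $B=A[t_1,\dots,t_k]\subset\CC(W)$. Let $D\subset\Spec A$ be the sum of the pole divisors of the $t_i$. Over the complement of $D$, the map $\Spec B\to\Spec A$ is an isomorphism. At a point where it is \'etale it is a local isomorphism, so all $t_i$ are regular at the image of that point. Therefore $V\cap\Spec B\cong\Spec A\setminus D$. This is affine, because $D$ is a Cartier divisor. The claim follows.

The space $V$ is smooth or locally isomorphic to $W$. Hence the components of codimension one of $V\setminus U$ form an invariant Cartier divisor. Its complement in $V$ is still affine over $(W\quot G)\times Z$, so it has a good quotient in $\cC$. It is the required hull. \endproof

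\begin{corollary}\label{directed}
Let $V_1,\dots,V_k$ be hulls and let $f:U\to Z$ be an invariant morphism with $Z\in\cC$. Then $f$ extends to an invariant morphism on a hull dominating all $V_i$.
\end{corollary}

\proof Let $V_i\to Y_i$ be the good quotients, and extend the morphism $U\to Z\times\prod Y_i$ to a hull $V$. The affine morphism $V\times_{Y_i}V_i\to V$ has an equivariant section over $U$. Since $V$ is normal and $V\setminus U$ has codimension at least two, this section extends to an equivariant section over $V$. \endproof

Hulls can in general be shrunk indefinitely. We show that eventually the shrinking takes place only in the quotient space. For this we use two results of Luna \cite{Lu} on normal affine $G$-schemes of finite type. The first is a consequence of the slice theorem, and the second is his fundamental lemma.

\begin{enumerate}
\item[(L1)] {\it If $G\cdot v$ is closed in $V$, then over some neighbourhood of its image in $V\quot G$ all stabilizers are conjugate to subgroups of $G_v$.}
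\item[(L2)] {\it Let $\varphi:V'\to V$ be equivariant and \'etale. Suppose that $v'$ and $\varphi(v')$ have closed orbits and equal stabilizers. Then the image of $v'$ in $V'\quot G$ has an open neighbourhood that is \'etale over $V\quot G$ and over which $V'$ is the pull-back of $V$.}
\end{enumerate}

By passing to affine \'etale charts of the quotients, we see that both statements hold for normal $G$-spaces with good quotients.

The {\it type} of an algebraic group is the pair consisting of its dimension and its number of components. We order types lexicographically, so a proper closed subgroup has strictly smaller type. Let $V$ be a hull with good quotient $q$. For $u\in U$ put
$$t_V(u):=\hbox{the type of the stabilizers of the closed orbit in }q^{-1}(q(u)).$$
By (L1), the function $t_V$ is upper semicontinuous on $U$.

\begin{lemma}\label{compare}
Let $\varphi:V'\to V$ be a morphism of hulls, with good quotients $q':V'\to Y'$ and $q:V\to Y$. Then $t_{V'}\le t_V$. If $t_{V'}=t_V$, then $q'(U)$ is contained in an open subset $Y'_0\subset Y'$ such that $Y'_0\to Y$ is birational and \'etale, and $q'^{-1}(Y'_0)=V\times_YY'_0$.
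\end{lemma}

\proof Let $u\in U$, and let $v'$ be a point of the closed orbit over $q'(u)$. Then $\varphi(v')$ lies over $q(u)$, and $G_{v'}\subset G_{\varphi(v')}$. If the orbit of $\varphi(v')$ is not closed, then the closed orbit over $q(u)$ has stabilizers of strictly larger dimension. Hence $t_{V'}(u)\le t_V(u)$, and equality means that $v'$ satisfies the hypotheses of (L2). This yields $Y'_0$, and it remains to prove birationality.

A function $a\in\CC(Y')$ is an invariant rational function on $V$ that is algebraic over $\CC(Y)$. Choose a nonempty open affine subscheme $Y_1\subset Y$. After multiplication by a nonzero element of $\cO(Y_1)$, the function $a$ is integral over $\cO(Y_1)$. By normality it is then regular on $q^{-1}(Y_1)$, and so it belongs to $\cO(Y_1)$. \endproof

We call a hull $V$ {\it minimal} in $\cC$ if $t_V\le t_{V'}$ for all hulls $V'$ in $\cC$. Theorem \ref{main} is contained in the following more precise statement.

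\begin{theorem}\label{minimal}
There is a minimal hull of $U$ in $\cC$. If $V$ is a minimal hull with good quotient $q:V\to Y$, then $q$ induces a good model $p:X\to Y$ in $\cC$, and $\overline X=V\quot S$.
\end{theorem}

\proof Hulls exist by Proposition \ref{extend}. The stabilizers of the points of $W$ are the fibres of a group scheme of finite type, so their numbers of components are bounded. The stabilizer of a point of a hull has finite index in the stabilizer of its image in $W$. Thus all functions $t_V$ take their values in one finite set of types. For each type $t$ in this set, consider the closed subsets
$$A_V(t):=\{u\in U;\ t_V(u)\ge t\}.$$
By Corollary \ref{directed} and Lemma \ref{compare}, the intersection of any two of them contains a third. Since $U$ is noetherian, there is a smallest one, say for the hull $V_t$. Any hull dominating the finitely many $V_t$ is minimal.

Now let $V$ be any hull. The restriction of $q$ to $U$ is $S$-invariant and so induces an invariant morphism $p:X\to Y$. As $V$ is normal and $V\setminus U$ has codimension at least two, we have
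$$p_*\cO_X=(q_*\cO_V)^S.$$
The group $S$ is reductive. Hence $p$ is a model, and $\overline X=V\quot S$.

Suppose that $V$ is minimal, and let $f:X\to Z$ be invariant with $Z\in\cC$. By Corollary \ref{directed}, the pull-back of $f$ to $U$ extends to a hull $V'$ dominating $V$. Then $f$ factors through the model $p':X\to Y'$ given by $V'$. Minimality forces $t_{V'}=t_V$. By Lemma \ref{compare} and the displayed formula, $p':X\to Y'_0$ is a neighbourhood of $p$. \endproof

\begin{example}\label{cubics}
Let ${\rm SL}_2$ act on the space $W$ of binary cubic forms, and let $X=U$ be the set of forms that are not cubes. The general stabilizer has order three, whereas $u=x^2y$ has trivial stabilizer. So by (L1), the closed orbit associated with $u$ in a hull cannot lie over the orbit of $u$. It cannot lie over the orbit of $x^3$ either, since closed orbits have reductive stabilizers. Thus it lies over the origin. Consequently $W$ is a minimal hull, and the discriminant $X\to\CC$ is a good model in all four categories.
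\end{example}

\section{Categorical Quotients}

A morphism $p:X\to Y$ is {\it submersive} if it is surjective and every subset of $Y$ with open preimage is open. Following \cite{AH2}, we call $p$ {\it weakly proper} if for every morphism $\gamma:C\to Y$ from a smooth connected curve and every $c\in C$, there is a nonconstant morphism $(C',c')\to(C,c)$ of smooth connected pointed curves such that $C'\to Y$ lifts to $X$.

Weak properness is stable under base change. It implies submersiveness: constant curves give surjectivity, and a constructible set that is not open has a point lying on a curve whose general point is outside the set.

\begin{theorem}\label{catquot}
Suppose that $X$ has a good model in $\cC$. An invariant morphism $p:X\to Y$ is a categorical quotient in $\cC$ if and only if it is a good model in $\cC$ and satisfies the relevant one of the following conditions:
\begin{enumerate}
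\item[a)] for separated schemes or separated spaces, $p$ is surjective;
\item[b)] for all schemes, $p$ is submersive with $G$-connected fibres;
\item[c)] for all spaces, $p$ is weakly proper with $G$-connected fibres.
\end{enumerate}
\end{theorem}

\proof Let $p$ be a good model satisfying the condition. Since $p$ is surjective, factorizations through $p$ are unique by Lemma \ref{rigid}. For their existence it suffices to find, for each neighbourhood $p':X\to Y'$, a section $s$ of $\varepsilon:Y'\to Y$ with $s\circ p=p'$. In case a), $\varepsilon$ is an isomorphism.

In the other cases $p'$ is constant on the fibres of $p$, because these are $G$-connected and $\varepsilon$ has finite fibres. So $\varepsilon$ maps $p'(X)$ bijectively onto $Y$. The projection $X\times_YY'\to Y'$ is submersive. In case b) this holds because $\varepsilon$ is a local isomorphism, and in case c) because the projection is weakly proper. The preimage of $p'(X)$ under this projection is the graph of $p'$, which is open since $\varepsilon$ is \'etale. Hence $p'(X)$ is open. The bijective \'etale morphism $p'(X)\to Y$ is an isomorphism, and its inverse is the desired section.

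Conversely, let $p$ be a categorical quotient. It is surjective, for otherwise the identity of $Y$ would factor through the complement of a point. Factor $p$ through a neighbourhood $p':X\to Y'$ of a good model, say $p=a\circ p'$. We also have $p'=b\circ p$ for some $b$, and $a\circ b$ is the identity. By Lemma \ref{rigid}, $b\circ a$ is the identity on an open subset containing $p'(X)=b(Y)$. So $b$ identifies $Y$ with this open subset, and $p$ is a good model by Proposition \ref{unique}. This settles case a).

For the remaining cases we first prove the following assertion.

\medskip

$(*)$\enspace{\it Let $\nu:D\to Y$ be a closed embedding in case b), and a finite morphism in case c). If $D$ is connected, then $X\times_YD$ is $G$-connected.}

\medskip

Consider the direct image under $\nu$ of the constant \'etale sheaf with two elements. It is constructible and its formation commutes with base change \cite[VIII.5 and IX.2]{SGA}. So it is represented by a space $E$, \'etale over $Y$, and $Y$-morphisms $T\to E$ correspond to open and closed subsets of $T\times_YD$. For a closed embedding, $E$ is obtained by gluing two copies of $Y$ along $Y\setminus D$. Thus $E\in\cC$ in both cases. An invariant open and closed subset of $X\times_YD$ gives an invariant $Y$-morphism $X\to E$. By the universal property, this morphism comes from a section $Y\to E$. Hence the subset is the preimage of an open and closed subset of $D$, which proves $(*)$.

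Taking a point for $D$, we see that the fibres of $p$ are $G$-connected.

In case b), let $A\subset Y$ have open preimage. Then $A$ is constructible. If it were not open, there would be a closed irreducible curve $D\subset Y$ with $D\cap A$ finite and nonempty. Then $p^{-1}(D\cap A)$ would be open and closed in $p^{-1}(D)$, contrary to $(*)$.

In case c), let $\gamma:C\to Y$ and $c\in C$ be given. We may assume that $\gamma$ is not constant. Let $D$ be the normalization of the closure of its image, and let $d\in D$ be the image of $c$. By $(*)$, the fibre of $X\times_YD$ over $d$ is not open. So there is a morphism from a smooth connected pointed curve $(C_1,c_1)$ to $X\times_YD$ such that $C_1\to D$ is not constant and maps $c_1$ to $d$. The scheme $C\times_DC_1$ is flat and quasi-finite over $C$. The normalization of a component through $(c,c_1)$ provides the required curve $C'$. \endproof

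By Proposition \ref{unique}, a categorical quotient in one of the separated categories exists if and only if the image of one, and then of every, good model is open. We note two further consequences.

\begin{corollary}\label{rational}
If $X$ has a smooth presentation, then a categorical quotient of $X$ in any of the four categories has rational singularities.
\end{corollary}

\proof By Theorem \ref{catquot} and Proposition \ref{unique}, it is \'etale locally isomorphic to the good quotient of a minimal hull. The hull is smooth, so Boutot's theorem \cite{Bo} applies. \endproof

\begin{corollary}\label{codimtwo}
If $X$ has a presentation and its general orbit has codimension at most two, then $X$ has a categorical quotient among separated schemes. If the presentation is smooth, it also has one among separated spaces.
\end{corollary}

\proof Let $q:V\to Y$ be the good quotient of a minimal hull. A prime divisor of $Y$ is Cartier at its general point, and $q$ is surjective. So it is dominated by a prime divisor of $V$, and the latter meets $U$. Hence the constructible set $Y\setminus q(U)$ has codimension at least two. Since $\dim Y\le2$, it is finite, and $q(U)$ is open. \endproof

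For subtorus actions and quotients among varieties, the last statement is due to \cite{AH2}.

\section{Computation for Subtorus Actions}

Let $X$ be the toric variety of a fan $\Delta$ in a lattice $N$, let $T$ be its torus, and let $H\subset T$ be the subtorus belonging to a primitive sublattice $L\subset N$. The $T$-orbit of a cone $\sigma$ is denoted by $O(\sigma)$.

We use Cox's presentation \cite{Co} in the following form. Let $v_1,\dots,v_m$ be the primitive generators of the rays of $\Delta$, and complete them to generators $v_1,\dots,v_n$ of the group $N$. For $I\subset\{1,\dots,m\}$ put
$$U_I:=\{z\in\CC^n;\ z_i\neq0\hbox{ for }i\notin I\},\qquad
O_I:=\{z\in U_I;\ z_i=0\hbox{ for }i\in I\}.$$
Write $J_\sigma:=\{i\le m;\ v_i\in\sigma\}$. Let $W:=U_{\{1,\dots,m\}}$, and let $U$ be the union of the $U_{J_\sigma}$. Let $S\subset G\subset(\CC^*)^n$ be the subtori belonging to the kernels of $\ZZ^n\to N$ and $\ZZ^n\to N/L$. These data form a smooth presentation of the $H$-variety $X$, with $G$ in the role of $\widehat G$.

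Let $\bar v_i$ be the class of $v_i$ in $N/L$, and put $\tau(I):=\cone(\bar v_i;\ i\in I)$. By a {\it face} of $I$ we mean a subset $\{i\in I;\ \bar v_i\in\varrho\}$, where $\varrho$ is a face of $\tau(I)$. We recall the standard description of the affine quotient $U_I\quot G$. It is the toric variety of $\tau(I)$, taken modulo its lineality space. For $K\subset I$, the closed orbit in the closure of a $G$-orbit of $O_K$ lies in $O_{K'}$, where $K'$ is the smallest face of $I$ containing $K$. If $K$ is a face, then $U_K\quot G$ is open in $U_I\quot G$ and has preimage $U_K$.

\begin{definition}\label{adm}
A family $(I_\sigma)_{\sigma\in\Delta}$ of subsets of $\{1,\dots,m\}$ is {\it admissible} if $J_\sigma\subset I_\sigma$ for all $\sigma$, and $I_{\sigma'}$ is a face of $I_\sigma$ whenever $\sigma'$ is a face of $\sigma$.
\end{definition}

There is a smallest admissible family. It is found by the following procedure, which is modelled on the algorithms of \cite{AH1} and \cite{AH3}.

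\medskip

{\it Initialization.}\enspace Put $I_\sigma:=J_\sigma$ for all $\sigma\in\Delta$.

\medskip

{\it Loop.}\enspace As long as some $\sigma$ has a face $\sigma'$ such that $I_{\sigma'}$ is not a face of $I_\sigma$, replace $I_\sigma$ by $I_\sigma\cup I_{\sigma'}$, and then replace $I_{\sigma'}$ by the smallest face of the new $I_\sigma$ containing it.

\medskip

Each pass enlarges one of the sets, so the loop stops. If $(I^*_\sigma)$ is admissible and contains the current family, then it also contains the next one, because $I^*_{\sigma'}$ cuts out a face of the new $I_\sigma$. From now on $(I_\sigma)$ denotes the smallest admissible family. It has two further properties.

\begin{enumerate}
\item[(M1)] {\it $J_\sigma$ lies in no proper face of $I_\sigma$.} Indeed, replacing each $I_\sigma$ by its smallest face containing $J_\sigma$ preserves admissibility.
\item[(M2)] {\it For each $i$, the cones $\sigma$ with $i\in I_\sigma$ form a connected set with respect to the face relation.} Indeed, deleting $i$ on the components that do not contain the ray of $v_i$ preserves admissibility.
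\end{enumerate}

Glue the varieties $U_{I_\sigma}$ by the identifications generated by the inclusions $U_{I_{\sigma'}}\subset U_{I_\sigma}$, where $\sigma'$ is a face of $\sigma$. This gives a scheme $V_\Delta$ with a local isomorphism to $W$. In the same way glue the quotients $Y_\sigma:=U_{I_\sigma}\quot G$ to a scheme $Y_\Delta$. A chain of identifications of points of the $Y_\sigma$ does not change the fibre over the point, regarded as a subset of $W$. So each $Y_\sigma$ embeds into $Y_\Delta$, and its preimage in $V_\Delta$ is $U_{I_\sigma}$. Thus $V_\Delta\to Y_\Delta$ is a good quotient. The scheme $V_\Delta$ contains $U$, and by (M2) the complement has codimension at least two. Hence $V_\Delta$ is a hull, and we obtain a model
$$p_\Delta:X\longrightarrow Y_\Delta.$$
It is a toric morphism to a possibly non-separated toric scheme. By (M1), it maps $O(\sigma)$ onto the closed orbit of $Y_\sigma$.

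\begin{theorem}\label{toricmodel}
\begin{enumerate}
\item The morphism $p_\Delta$ is a good model of $X$ among all schemes and among all spaces.
\item The toric quotient of \cite{AH1}, that is, the universal $H$-invariant toric morphism to a toric variety, is a good model among separated schemes and among separated spaces.
\end{enumerate}
\end{theorem}

The proof rests on the fact that an arbitrary hull is locally toric. Let $V$ be a hull in any of the four categories, with good quotient $q$. For $u\in U$, the image in $W$ of the closed orbit over $q(u)$ lies in a unique set $O_I$. We write $I(u):=I$.

\begin{lemma}\label{local}
The closed orbit over $q(u)$ has the same stabilizer as its image in $W$. Moreover, $q(u)$ has an open neighbourhood whose preimage $V_0\subset V$ maps into $U_{I(u)}$, such that an orbit of $V_0$ is closed if and only if its image is closed in $U_{I(u)}$.
\end{lemma}

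\proof The fibre $F$ of $q$ through $u$ is affine. By the Hilbert--Mumford theorem there is a one-parameter subgroup $\lambda$ of $G$ such that $v:=\lim_{t\to0}\lambda(t)\cdot u$ exists in $F$ and has a closed orbit. Let $w\in W$ be the image of $v$, and put
$$A:=\{z\in W;\ \lim_{t\to0}\lambda(t)\cdot z=w\},\qquad
A':=\{z\in F;\ \lim_{t\to0}\lambda(t)\cdot z=v\}.$$
Both sets are closed. They are affine spaces, whose dimensions are the numbers of positive weights of $\lambda$ on the tangent spaces at $w$ and $v$. For $A'$ this follows from \cite{BB1}, applied over an affine \'etale chart of the quotient. Since $V\to W$ is \'etale, the two dimensions agree.

The preimage of $A$ in $V$ is smooth of that same dimension, so $A'$ is one of its connected components. The subset $U\cap A$ of this preimage is irreducible and contains $u$. Therefore $U\cap A\subset A'$. For $g\in G_w$ we have $g\cdot u\in U\cap A$, and hence
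$$g\cdot v=\lim_{t\to0}\lambda(t)\cdot g\cdot u=v.$$
So $G_v=G_w$.

The points of $V$ that do not map into $U_{I(u)}$ form a closed invariant set. It misses $v$, and so its image under $q$ misses $q(u)$. The orbit of $w$ is closed in $U_{I(u)}$. The second assertion now follows from (L2). \endproof

\noindent{\bf Proof of Theorem \ref{toricmodel}.}\enspace Let $V$ be a hull. For $\sigma\in\Delta$ choose $u\in O_{J_\sigma}$ such that $I(u)$ has as few elements as possible, and put $I^V_\sigma:=I(u)$. This set contains $J_\sigma$. By Lemma \ref{local}, $I(u')$ is a face of $I^V_\sigma$ for all $u'$ near $u$. It follows that $I(u')=I^V_\sigma$ for general $u'\in O_{J_\sigma}$. If $\sigma'$ is a face of $\sigma$, then $u$ lies in the closure of $O_{J_{\sigma'}}$, and so $I^V_{\sigma'}$ is a face of $I^V_\sigma$. Thus $(I^V_\sigma)$ is admissible, and $I_\sigma\subset I^V_\sigma$.

The stabilizer of the points of $O_I$ grows with $I$. By Lemma \ref{local} we get $t_{V_\Delta}\le t_V$ at general points of $O_{J_\sigma}$. The left side is constant on $O_{J_\sigma}$ and the right side is upper semicontinuous, so the inequality holds on all of $O_{J_\sigma}$. The closure of every $S$-orbit in $U$ meets some $O_{J_\sigma}$, so it holds on $U$. Hence $V_\Delta$ is minimal, and the first assertion follows from Theorem \ref{minimal}.

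Now let $V\subset W$ be a minimal hull in one of the separated categories. Let $K$ be a face of $I^V_\sigma$ and $K'$ a face of $I^V_{\sigma'}$, and suppose that the relative interiors of $\tau(K)$ and $\tau(K')$ meet. We claim that $K=K'$.

There are nonnegative vectors $\lambda,\lambda'\in\ZZ^n$ with supports $K$ and $K'$ that have the same image in $N/L$. Regard them as one-parameter subgroups of $(\CC^*)^n$; they differ by a one-parameter subgroup of $G$. By Lemma \ref{local}, general points of $O_K$ and of $O_{K'}$ lie in $V$ and have closed orbits there. So for general $z\in(\CC^*)^n$, the limits of $\lambda(t)\cdot z$ and $\lambda'(t)\cdot z$ at $t=0$ are points of $V$ with closed orbits. For general $t$ the two curves have the same image in the quotient, and the quotient is separated. Hence the two limits lie in the same orbit. This proves the claim.

It follows that $I^V_\sigma\cap I^V_{\sigma'}$ is a face of both sets, and that its cone is the intersection of $\tau(I^V_\sigma)$ and $\tau(I^V_{\sigma'})$. So the union in $W$ of the sets $U_{I^V_\sigma}$ has a good quotient, which is a toric variety $Y$. This union is a hull, and it is minimal by the comparison of types given above. We obtain a good model $p:X\to Y$ that is a toric morphism.

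By the definition of $I^V_\sigma$, the closed orbit of each chart $U_{I^V_\sigma}\quot G$ lies in $p(X)$. An $H$-invariant toric morphism $X\to Z$ induces a $T$-equivariant rational map from $Y$ to $Z$. Its domain of definition is $T$-stable and contains $p(X)$, so it is all of $Y$. Thus $p$ is the toric quotient. \endproof

It remains to express the conditions of Theorem \ref{catquot} in terms of the fan. By (M1), the cone $\tau(I_{\{0\}})$ is a linear space. Let $P:N\to\widetilde N$ be the projection onto the quotient of $N/L$ by the lattice points of this space. Then $Y_\sigma$ is the affine toric variety of
$$\widetilde\sigma:=\cone(P(v_i);\ i\in I_\sigma).$$
Write $\sigma'\leadsto\sigma$ if there is a sequence $\sigma'=\sigma_0,\sigma_1,\dots,\sigma_r=\sigma$ in $\Delta$ such that $I_{\sigma'}$ is a face of every $I_{\sigma_j}$, and of any two consecutive cones one is a face of the other. By construction this means $p_\Delta(O(\sigma'))\subset Y_\sigma$. The cones whose orbits have the same image as $O(\sigma)$ form the set
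$$\Delta(\sigma):=\{\sigma'\in\Delta;\ \sigma'\leadsto\sigma,\ I_{\sigma'}=I_\sigma\}.$$

\begin{theorem}\label{toriccrit}
The following statements are equivalent.
\begin{enumerate}
\item The action of $H$ on $X$ has a categorical quotient among all spaces.
\item The action of $H$ on $X$ has a categorical quotient among all schemes.
\item Every $\sigma\in\Delta$ satisfies the following two conditions:
\begin{enumerate}
\item[(C1)] $\widetilde\sigma$ is the union of the cones $P(\sigma')$ with $\sigma'\leadsto\sigma$;
\item[(C2)] $\Delta(\sigma)$ is connected with respect to the face relation.
\end{enumerate}
\end{enumerate}
If they hold, then the categorical quotient is $p_\Delta$ in both categories.
\end{theorem}

\proof Write $p:=p_\Delta$. We first determine the components of the fibre over a point $y\in p(O(\sigma))$. Since $P$ is surjective, the stabilizer $T_y$ is connected. It acts transitively on each of the sets $p^{-1}(y)\cap O(\sigma')$ with $\sigma'\in\Delta(\sigma)$, and these sets partition the fibre. The closure of the set for $\sigma'$ can meet the set for $\sigma''$ only if $\sigma'$ is a face of $\sigma''$. In that case it does, because a one-parameter subgroup in the relative interior of $\sigma''$ fixes $y$. So the fibre is connected if and only if (C2) holds for $\sigma$.

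Next we show that (C1) implies weak properness over $Y_\sigma$. Subdivide $\widetilde\sigma$ into simplicial cones $\varrho$, each contained in some $P(\sigma')$ with $\sigma'\leadsto\sigma$. Suitable multiples of the generators of $\varrho$ lift to lattice points of $\sigma'$. Complete these multiples to a basis of a sublattice of finite index in $\widetilde N$, and lift the additional basis vectors arbitrarily. This gives a finite toric covering of the chart of $\varrho$ whose map to $Y_\sigma$ lifts to $X$. After a finite covering, a germ of a curve in $Y_\sigma$ lifts first to the proper modification given by the subdivision, and then to one of these toric coverings. So it lifts to $X$.

Conversely, suppose that (C1) fails. Choose a primitive lattice vector $v\in\widetilde\sigma$ that lies in none of the cones $P(\sigma')$ with $\sigma'\leadsto\sigma$. The image $C$ of the corresponding one-parameter subgroup is not closed in $Y_\sigma$. We show that $p^{-1}(C)$ is closed in $p^{-1}(Y_\sigma)$. Over the open orbit, $p$ is the projection of a product, so $p^{-1}(C)\cap T$ is dense in $p^{-1}(C)$. A boundary point of $p^{-1}(C)$ in $p^{-1}(Y_\sigma)$ would therefore be the limit of a punctured germ of a curve in $p^{-1}(C)\cap T$. The orders of the characters along this germ define a vector in a cone $\sigma'\leadsto\sigma$, and $P$ maps it to a positive multiple of $v$. This contradicts the choice of $v$. So $p$ is not submersive.

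By Theorems \ref{catquot} and \ref{toricmodel}, the third statement therefore holds if and only if $p$ is a categorical quotient, in either of the two categories. To finish, we show that any categorical quotient $c:X\to Y'$ in one of these categories is isomorphic to $p$.

By the proof of Theorem \ref{catquot}, $c$ is surjective and is a neighbourhood of $p$. Let $\varepsilon:Y'\to Y_\Delta$ be the \'etale morphism. By the universal property, every element of $T$ acts on $Y'$ as an automorphism. The orbits are the finitely many irreducible constructible sets $c(O(\sigma))$. Each of them is mapped bijectively onto an orbit of $Y_\Delta$, since the fibres of $p$ in $O(\sigma)$ are connected.

Let $Y'_\sigma$ be the union of the orbits whose closures contain $c(O(\sigma))$. It is open, and $\varepsilon$ maps it onto $Y_\sigma$. Suppose that two of its orbits lie over the same orbit $O$ of $Y_\Delta$. Their closures are irreducible components of $\varepsilon^{-1}(\overline O)$, and they meet. Since $\overline O$ is normal and $\varepsilon$ is \'etale, the two orbits coincide. Thus $Y'_\sigma\to Y_\sigma$ is bijective, hence an isomorphism. For a face $\sigma'$ of $\sigma$ we have $Y'_{\sigma'}\subset Y'_\sigma$. So the inverse maps glue to a section of $\varepsilon$. This section is surjective, and therefore $\varepsilon$ is an isomorphism. \endproof

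We conclude with three examples. The first two show that neither of the separated and the non-separated existence problems implies the other, and the third shows that (C2) does not follow from (C1). In each of them $X$ is an open subset of $\CC^n$, and we specify its maximal cones by their index sets.

\begin{examples}\label{final}
{\bf a)}\enspace Take the cones $\{1,2\}$ and $\{3,4\}$, and let $\CC^*$ act with weights $(1,1,-1,-1)$; compare \cite{AH2}. The family $(J_\sigma)$ is admissible, so $X$ has a good quotient onto a non-separated scheme. The toric quotient maps to the three-dimensional quadric cone and misses its one-dimensional orbits, but not its vertex. So there is a categorical quotient among all spaces, but none among separated spaces.

\smallskip

{\bf b)}\enspace Take the cones $\{1,2,4,5\}$, $\{3,4\}$, $\{1,3\}$, $\{2,3\}$. Let $H$ be the kernel of the homomorphism of tori given by
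$$X\longrightarrow\CC^3,\qquad z\longmapsto(z_1z_4z_5,\ z_2z_4z_5,\ z_3z_4z_5^2).$$
This map is the toric quotient. It is surjective, so it is a categorical quotient among separated spaces. The algorithm gives $I_\sigma=\{1,\dots,5\}$ if $\sigma$ involves $4$ or $5$, and $I_\sigma=J_\sigma$ otherwise. The relation $\{1,3\}\leadsto\{4\}$ does not hold, and (C1) fails for $\sigma=\{4\}$. So there is no categorical quotient among all spaces.

\smallskip

{\bf c)}\enspace Take the cones $\{1,2,3,7\}$ and $\{4,5,6,7\}$, and define $H$ in the same way by
$$X\longrightarrow\CC^3,\qquad z\longmapsto(z_1z_4z_7,\ z_2z_5z_7,\ z_3z_6z_7).$$
This map is $p_\Delta$, and it is weakly proper. But $\Delta(\{1\})$ consists of the two rays $\{1\}$ and $\{4\}$. So (C2) fails, and again there is no categorical quotient among all spaces.
\end{examples}

\end{document}
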